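\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\inp}{in}

\title{A Short Construction of a Uniquely Ergodic Cellular Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of T\"orm\"a's theorem that a one-dimensional cellular automaton can be uniquely ergodic without being nilpotent.
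As in the original theorem, every polynomial-time set $N$ of integers yields a non-nilpotent automaton that is uniquely ergodic exactly when $N$ is infinite.
The automaton is self-simulating, but its analysis reduces to two density inequalities, each concerning a single level of the simulation.
\end{abstract}

\section{Introduction}

A cellular automaton updates an infinite row of finite-state cells, in parallel and by one local rule.
If it has a quiescent blank state, one may ask in what sense all activity must die out.
The strongest sense is nilpotency, where every configuration turns blank within a fixed number of steps.
This property is undecidable \cite{Ka92}, and it already follows if each cell of each configuration is eventually blank forever \cite{GuRi08,Sa12}.

Unique ergodicity asks only that the blank configuration carry the sole invariant probability measure.
In combinatorial terms, each cell of each configuration is blank at a set of times of density one.
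T\"orm\"a \cite{To15} proved that this does not imply nilpotency.
More precisely, his main theorem attaches to each set $N \subset \N$ decidable in polynomial time a non-nilpotent automaton of radius one, which is uniquely ergodic if and only if $N$ is infinite.
We prove the same statement with a different automaton (Theorem~\ref{thm:Main}).
The result is discussed in the surveys \cite{To21,Th22}, and we know of no earlier proof other than the original.

The construction of \cite{To15} is a tower of automata, each simulating the next.
We keep this plan, and several of its ingredients.
Self-simulation with addressed cells comes from G\'acs \cite{Ga01}.
We close the self-reference in the manner of Durand, Romashchenko and Shen \cite{DuRoSh12}, who also use rapidly growing scales.
From \cite{To15} we take the representation of blank cells by empty space, the use of diagonal signals to thin out columns, the role of $N$, and the idea of letting a cell mistake its neighbors for blanks.
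Much of the length of \cite{To15} goes into controlling malformed configurations: colonies of cells must be created and destroyed correctly, several kinds of rigidity and connectivity are carried through the tower, and the overlaps of misaligned macro-cells are bounded at all scales.

The main idea of the present proof is that misaligned simulations can be tolerated.
We analyze each possible alignment separately and add up the results.
If $f_n$ is the automaton on level $n$, $m_n$ is its scale, and $\rho$ measures the largest density of activity in a column, this wasteful procedure gives
\[ \rho(f_n) \leq m_n^5 \, \rho(f_{n+1}). \]
On the levels $n \in N$, every message travels along both sides of a large parallelogram, and counts only if both copies arrive.
Nearby translates of a parallelogram intersect, so messages cannot be crowded together, and
\[ \rho(f_n) \leq 672 / m_n. \]
For $m_n = 2^{7^n}$, the gain on one such level outweighs the losses on all levels below it.
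No geometric argument across levels remains, and no result of \cite{To15} is used.

Section~\ref{sec:Defs} fixes the terminology, and Section~\ref{sec:Prelim} contains two elementary lemmas.
The simulator and the two inequalities are the subject of Section~\ref{sec:Simu}.
We build the tower in Section~\ref{sec:Amp} and prove the main theorem in Section~\ref{sec:UE}.
Section~\ref{sec:Further} records two consequences, and Section~\ref{sec:Conclu} concludes.

\section{Definitions}
\label{sec:Defs}

Intervals are intervals of integers.
A state set $A$ is finite and contains a \emph{blank} state $0$; the other states are \emph{live}.
A \emph{rule} is a map $f : A^3 \to A$ with $f(0,0,0) = 0$.
We identify it with the \emph{cellular automaton} that sends $x \in A^\Z$ to $(f(x_{i-1},x_i,x_{i+1}))_{i \in \Z}$.
The automaton is \emph{uniquely ergodic} if it preserves exactly one Borel probability measure on $A^\Z$, which is then the point mass at the blank configuration.

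A \emph{site} is a point $z = (i,t) \in \Z^2$, in column $i$ and row $t$, with time increasing upwards.
Its \emph{parents} are the sites $z + (\delta,-1)$, where $\delta$ always ranges over $\{-1,0,1\}$.
A \emph{circuit} is a family $\gamma = (\gamma_z)_{z \in \Z^2}$ of rules on a common state set $A$, called its \emph{gates}.
A single rule is regarded as a constant circuit.

A \emph{trajectory of $\gamma$ from time $t_0$} is a map $x : \Z \times [t_0,\infty) \to A$ in which the value of each site $z$ above row $t_0$ is obtained by applying $\gamma_z$ to the values of its parents.
Its \emph{support} $\supp x$ is the set of its live sites.
A rule \emph{survives $S$ steps} if some trajectory has a live site at least $S$ rows above its first row.
It is \emph{nilpotent} if this fails for some $S$.

\begin{definition}
A \emph{weak trajectory} of $\gamma$ is a map $x : \Z^2 \to A$ such that for every site $z$,
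\[ x(z) = \gamma_z(q_{-1},q_0,q_1) \quad \text{for some } q_\delta \in \{0,\ x(z+(\delta,-1))\}. \]
We fix such a triple for each $z$, and say that $z$ \emph{reads} it.
For $X \subset \Z^2$, let
\[ \dens_i X = \limsup_{L \to \infty} \frac{1}{L} \bigl| X \cap (\{i\} \times [0,L)) \bigr|. \]
We denote by $\rho(\gamma)$ the supremum of $\dens_i \supp x$ over all weak trajectories $x$ and all columns $i$.
\end{definition}

Weak trajectories are the trajectories of the nondeterministic automaton called $\hat\Psi$ in \cite{To15}.

\section{Preliminary Results}
\label{sec:Prelim}

The first lemma is standard, and is all the ergodic theory we need.

\begin{lemma}
\label{lem:UE}
Let $f$ be a rule.
If $\rho(f) = 0$, then $f$ is uniquely ergodic.
If $\dens_0 \supp x > 0$ for some trajectory $x$, then it is not.
\end{lemma}

\begin{proof}
Let $\mu$ be invariant.
Kolmogorov's extension theorem gives a random trajectory defined on all of $\Z^2$, each of whose rows has law $\mu$.
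It is in particular a weak trajectory.
The $\mu$-probability that cell $i$ is live equals the expected fraction of live sites in $\{i\} \times [0,L)$, for every $L$.
By the reverse Fatou lemma, it is at most $\rho(f)$.
This proves the first claim.
For the second, average the point masses at the first $L$ rows of $x$.
A suitable subsequence of these averages converges to an invariant measure under which cell $0$ is live with positive probability.
\end{proof}

Next, we turn a periodic circuit into a rule by letting each live cell store its position.
Let $\gamma$ be a circuit with state set $D$ that is invariant under the lattice $\Lambda = Q\Z \times U\Z$.
The \emph{addressed rule} $f$ of $\gamma$ has as live states the pairs $(\xi,d)$ with $\xi \in \Z^2/\Lambda$ and $d \in D \setminus \{0\}$.
Suppose that $q_{-1},q_0,q_1$ are not all blank, and that for some (necessarily unique) $\xi$, each live $q_\delta$ has the form $(\xi + (\delta,-1), d_\delta)$.
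Put $d_\delta = 0$ for the blank $q_\delta$, and let $d = \gamma_\xi(d_{-1},d_0,d_1)$.
If $d \neq 0$, we define $f(q_{-1},q_0,q_1) = (\xi,d)$.
In all other cases the value of $f$ is $0$.

\begin{lemma}
\label{lem:Address}
\begin{enumerate}
\item[(a)] For every trajectory of $\gamma$, there is a trajectory of $f$ with the same support.
\item[(b)] For every weak trajectory $x$ of $f$, there are weak trajectories $x_\phi$ of $\gamma$, indexed by the \emph{phases} $\phi \in [0,Q) \times [0,U)$, such that $\supp x$ is the disjoint union of the sets $\phi + \supp x_\phi$.
In particular, $\rho(f) \leq QU \rho(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), attach the address $z + \Lambda$ to each live site $z$.
For (b), let $x_\phi(z) = d$ if $x(\phi+z) = (z+\Lambda,d)$, and $x_\phi(z) = 0$ if there is no such $d$.
Each live site of $x$ belongs to exactly one phase, and by the definition of $f$, the live values that it reads come from sites of the same phase.
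So the live sites of $x_\phi$ satisfy the condition for a weak trajectory of $\gamma$.
Its blank sites satisfy it by reading three blanks.
\end{proof}

\section{Sparse Simulation}
\label{sec:Simu}

\subsection{The Simulator Automaton}

Let $\Delta = \{0,\la,\lb\}$.
Our Turing machines are deterministic and have one two-way tape, whose alphabet contains $\Delta$, $\Delta^4$ and a symbol $\square$ for empty cells.
We write $\langle \Theta \rangle \in \{\la,\lb\}^*$ for the transition table of a machine $\Theta$.
Let $\Gamma$ be the set of possible contents of a tape cell, that is, a tape symbol together with either a state of $\Theta$ or no head.
One step of $\Theta$ is given by a local map $\theta : \Gamma^3 \to \Gamma$, which leaves halted configurations unchanged.
On triples with several heads, let $\theta$ return the middle entry.

The simulator depends on a machine $\Theta$, on integers $\ell$ and $m$ with $|\langle \Theta \rangle| \leq \ell \leq m$ and $m \geq 80$, and on a \emph{type}, which is \emph{sparse} or \emph{dense}.
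(The dense type serves only to handle levels outside $N$.)
We set
\[ R = m^2, \qquad Q = 2R, \qquad U = m + 4R, \qquad \Lambda = Q\Z \times U\Z. \]
For $u = (u_{-1},u_0,u_1) \in (\Delta^\ell)^3$, let $\inp(u) \in (\Delta^4)^\ell$ be the word whose four tracks are $w, u_{-1}, u_0, u_1$, where $w$ is $\langle \Theta \rangle$ padded with zeros to length $\ell$.

\paragraph{Zones.}
The machine runs in the hexagon
\[ Z = \{ (i,t) \;|\; 0 \leq t \leq m,\ -r_t \leq i < \ell + r_t \}, \qquad r_t = \min(t,m-t). \]
For $j \in [0,\ell)$, we call $(j,0)$ its $j$th \emph{input} and $(j,m)$ its $j$th \emph{output}.
Every site of $Z$ other than an input has a parent in $Z$.
Its parents outside $Z$, if any, lie outside the light cone of the inputs, where the tape is still empty.
Since $\ell \leq m$, every input is an ancestor of every output through sites of $Z$.

\paragraph{Wires.}
For each $\delta$ there are two \emph{routes}, each a sequence of $4R$ horizontal moves.
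The route $(\delta,+)$ makes $(2-\delta)R$ moves to the right and then $(2+\delta)R$ moves to the left.
The route $(\delta,-)$ makes the same moves in the opposite order.
In the dense type, the two routes $(0,\pm)$ stand still instead.
Write $v_\tau(s) \in \{-1,0,1\}$ for the $s$th move of the route $\tau$.
For $j \in [0,\ell)$, the \emph{wire} $(\tau,j)$ consists of the sites
\[ (j + v_\tau(1) + \cdots + v_\tau(s),\ m+s), \qquad 0 \leq s \leq 4R. \]
For $\tau = (\delta,\pm)$, it leads from $(j,m)$ to $(j - \delta Q, U)$.

The \emph{macro-cell} $(I,S) \in \Z^2$ has the \emph{base} $(IQ,SU)$.
Its \emph{zone}, inputs, outputs and wires are the translates of the above by the base.
Thus two wires, with the routes $(\delta,\pm)$, join output $j$ of $(I+\delta,S-1)$ to input $j$ of $(I,S)$.
See Figure~\ref{fig:Routes}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \x/\y in {0/-.6,-2/4,0/4,2/4}{
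  \filldraw[fill=gray!40] (\x-.08,\y) -- ++(.16,0) -- ++(.3,.3) -- ++(-.3,.3) -- ++(-.16,0) -- ++(-.3,-.3) -- cycle;
}
\draw (0,0) -- (3,3) -- (2,4) -- (-1,1) -- cycle;
\draw (0,0) -- (-3,3) -- (-2,4) -- (1,1) -- cycle;
\draw[very thick] (0,0) -- (2,2) -- (0,4) -- (-2,2) -- cycle;
\node[right] at (.4,-.3) {$Z$};
\draw[<->] (0,4.9) -- (2,4.9) node[midway,above] {$Q$};
\draw[<->] (-3.5,0) -- (-3.5,4) node[midway,left] {$4R$};
\begin{scope}[xshift=6.5cm]
\draw[thick] (0,0) -- (3,3) -- (2,4) -- (-1,1) -- cycle;
\draw[thick,dashed] (.2,.7) -- (3.2,3.7) -- (2.2,4.7) -- (-.8,1.7) -- cycle;
\fill (-.05,.95) circle (0);
\fill (-.55,1.45) circle (.09);
\fill (2.75,3.25) circle (.09);
\end{scope}
\end{tikzpicture}
\caption{Left: a zone, its six routes in the sparse type, and the three zones they lead to. The routes $(0,\pm)$ are in bold. Right: nearby translates of a pair of routes meet.}
\label{fig:Routes}
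\end{figure}

\paragraph{Gates.}
We define a $\Lambda$-periodic circuit $\gamma$ whose state set is the disjoint union $D = \Gamma \sqcup \Delta^6$.
A tuple in $\Delta^6$ holds one letter for each route, and the zero tuple is the blank state.
For $d \in \Delta^6$, let $d[\tau]$ be its letter for the route $\tau$.
For $d \in \Gamma$, let $d[\tau]$ be the tape symbol of $d$ if that is $\la$ or $\lb$, and $0$ otherwise.

Consider a site $z = (i,t)$ with $1 \leq t \leq U$ that reads $(d_{-1},d_0,d_1)$.
If $t = m+s$ with $s \geq 1$, we say that the letter $e_\tau = d_{-v_\tau(s)}[\tau]$ \emph{arrives} at $z$ on the route $\tau$.
The gate at $z$ acts as follows.
\begin{enumerate}
\item[(G1)] \emph{Computation, $1 \leq t \leq m$.}
If $z$ is not in a zone, return $0$.
Otherwise, replace the values read from parents outside the zone by an empty cell without a head.
Apply $\theta$ if the resulting triple lies in $\Gamma^3$, and return $0$ if it does not.
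\item[(G2)] \emph{Transport, $m < t < U$.}
Return the tuple of the six arriving letters.
\item[(G3)] \emph{Input, $t = U$.}
Let $j = i \bmod Q$.
Let $k_\delta = e_{(\delta,+)}$ if $e_{(\delta,+)} = e_{(\delta,-)}$, and $k_\delta = 0$ otherwise.
If $j \geq \ell$ or $k_{-1} = k_0 = k_1 = 0$, return $0$.
Otherwise, return the tape symbol $(w_j,k_{-1},k_0,k_1)$, with the head in its initial state if $j = 0$ and with no head if $j > 0$.
\end{enumerate}
Every gate sends three blanks to a blank.
The \emph{simulator} is the addressed rule $f$ of $\gamma$.
Its definition involves single steps of $\Theta$ only, and makes no assumption on what $\Theta$ computes.

\begin{definition}
Let $g$ be a rule with state set $B$.
A \emph{coding of length $\ell$} is an injection $c : B \to \Delta^\ell$ that sends $0$ to $0^\ell$ and all live states into $\{\la,\lb\}^\ell$.
For $v \in \Delta^\ell$, let $\bar v$ be the state with code $v$, or $0$ if there is none.
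We say that $f$ \emph{simulates} $g$ if for some such coding and all $u \in (\Delta^\ell)^3$, the machine $\Theta$, started at cell $0$ with $\inp(u)$ on the cells $[0,\ell)$, halts within $m$ steps with $c(g(\bar u_{-1},\bar u_0,\bar u_1))$ on the same cells.
\end{definition}

The point of this coding is that a code word with any letter replaced by $0$ decodes to the blank state.

\subsection{Properties of the Simulator}

Throughout this subsection, $f$ simulates $g$.
We first check that the simulation works from a well-formed initial row.

\begin{lemma}
\label{lem:Lift}
For every trajectory $y$ of $g$ from time $0$, there is a trajectory $x$ of $f$ from time $m$ with the following property.
If $y(I,S) \neq 0$, then all wires of the macro-cell $(I,S)$ are live in $x$, and so is its zone if $S \geq 1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Address}(a), we may work with $\gamma$.
In row $m$, write $c(y(I,0))$ as tape symbols on the outputs of each macro-cell $(I,0)$, and leave the other sites blank.
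Suppose inductively that the letters $d[\tau]$ in row $SU+m$ spell $c(y(I,S))$ on the outputs of each $(I,S)$, and vanish elsewhere.
By (G2) they travel along the wires, so input $j$ of $(I,S+1)$ obtains $k_\delta = c(y(I+\delta,S))_j$.
If the three states $y(I+\delta,S)$ are blank, then so are $y(I,S+1)$ and the whole zone of $(I,S+1)$.
Otherwise all inputs are live, so the zone is live and contains the computation of $\Theta$, which leaves $c(y(I,S+1))$ on the outputs.
This completes the induction, and the claim follows.
\end{proof}

In the other direction, let $x$ be an arbitrary weak trajectory of $\gamma$.
If all inputs of a macro-cell $(I,S)$ are live, then by (G3) they hold the initial configuration of $\Theta$ on some word $\inp(u)$, and we put $y(I,S) = g(\bar u_{-1},\bar u_0,\bar u_1)$.
Otherwise we put $y(I,S) = 0$.
The macro-cell is \emph{active} if $y(I,S) \neq 0$.
Let $E$ be the union of the $6\ell$ wires of the macro-cell $(0,0)$ and the three zones they lead to.
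Note that
\begin{equation}
\label{eq:E}
E \subset (-2Q,2Q) \times [0,2U).
\end{equation}

\begin{lemma}
\label{lem:Decode}
\begin{enumerate}
\item[(a)] The map $y$ is a weak trajectory of $g$.
\item[(b)] Every live site of $x$ lies in $p+E$ for the base $p$ of some active macro-cell.
\item[(c)] For every active macro-cell, there is a $\delta$ such that both wires with routes $(\delta,\pm)$ that end at its base are live.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G1), a live site of a zone, other than an input, has read the true values of all its parents in that zone, and these are live.
Hence if output $j$ of $(I,S)$ is live, then so are all its ancestors in the zone, including all the inputs.
By induction on the row, these ancestors agree with the computation of $\Theta$.
So the tape symbol of the output is $c(y(I,S))_j$.

Now suppose that a nonzero letter arrives at a site on the route $\tau$.
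The parent it came from is live.
That parent is either an output, or a site in a transport row at which the same letter arrived on $\tau$.
Following the letter backwards, we obtain:
\begin{quote}
$(*)$ The site lies on the wire $(\tau,j)$ of some macro-cell $(I,S)$, all earlier sites of this wire are live, and the letter is $c(y(I,S))_j$. In particular, $(I,S)$ is active.
\end{quote}

For (a), suppose that the inputs of $(I,S)$ are live and hold $\inp(u)$.
By $(*)$, every letter of $u_\delta$ is either $0$ or the corresponding letter of $c(y(I+\delta,S-1))$.
Thus $\bar u_\delta \in \{0, y(I+\delta,S-1)\}$, as required.
If some input is blank, then $y(I,S) = g(0,0,0)$.

For (b), a live site lies in a transport row or in a zone.
In the first case a nonzero letter arrives at it.
In the second case the zone has a live input, at which a nonzero letter arrives.
In both cases $(*)$ applies.

For (c), an active macro-cell has $\bar u_\delta \neq 0$ for some $\delta$.
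The first letter of $u_\delta$ is then nonzero, so by (G3) it arrived at the base on both routes $(\delta,\pm)$.
Apply $(*)$ once more.
\end{proof}

We can now prove the two inequalities.

\begin{proposition}
\label{prop:Loss}
For either type, $\rho(f) \leq m^5 \rho(g)$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be as above.
By \eqref{eq:E}, a given column meets $(IQ,SU)+E$ for at most four values of $I$, and each time in at most $2U$ sites.
Its rows $[0,L)$ involve only $-1 \leq S \leq L/U$.
By Lemma~\ref{lem:Decode}(a) and (b), its live sites therefore have upper density at most $4 \cdot 2U \cdot \rho(g)/U$.
So $\rho(\gamma) \leq 8\rho(g)$, and Lemma~\ref{lem:Address}(b) gives $\rho(f) \leq 8QU\rho(g)$.
Finally, $8QU \leq 80m^4 \leq m^5$.
\end{proof}

\begin{proposition}
\label{prop:Gain}
For the sparse type, $\rho(f) \leq 672/m$.
\end{proposition}

\begin{proof}
Let $x$ be a weak trajectory of $f$, and split it into phases $x_\phi$ by Lemma~\ref{lem:Address}(b).
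Call $\phi + p$ an \emph{anchor} if $p$ is the base of an active macro-cell of $x_\phi$, and label it with a $\delta$ given by Lemma~\ref{lem:Decode}(c).
The two live wires that end at an anchor $z$ with label $\delta$ form the parallelogram
\[ \{ z - \alpha(1,1) - \beta(-1,1) \;|\; (\alpha,\beta) \in K_\delta \} \subset \phi + \supp x_\phi, \]
where $K_\delta$ is the set of integer points on the boundary of $[0,(2-\delta)R] \times [0,(2+\delta)R]$.

We claim that an $R \times R$ square of sites contains at most six anchors.
Let $z$ and $z'$ be anchors in the square with the same label $\delta$ and the same parity of the coordinate sum.
Then $z - z' = \alpha(1,1) + \beta(-1,1)$ for some integers with $|\alpha|,|\beta| < R$.
Both sides of $K_\delta$ have length at least $R$, so $K_\delta$ meets $K_\delta + (\alpha,\beta)$.
Indeed, by symmetry we may assume $\alpha,\beta \geq 0$, and then both sets contain $((2-\delta)R,\beta)$.
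Thus the two parallelograms share a site.
Distinct phases occupy disjoint sets of sites, so $z$ and $z'$ belong to the same phase, and $z - z' \in \Lambda$.
Since $R < Q$ and $R < U$, we get $z = z'$, which proves the claim.

A column meets each wire in at most two sites, and it meets at most one of the three zones of $E$.
It thus contains at most $12\ell + m + 1 \leq 14m$ sites of $E$.
By Lemma~\ref{lem:Decode}(b) and \eqref{eq:E}, every live site in $\{i\} \times [0,L)$ lies in $z + E$ for an anchor $z$ in a fixed rectangle of width $4Q = 8R$ and height $L + 2U$.
The number of these sites is therefore at most
\[ 14m \cdot 6 \cdot 8 \left\lceil \frac{L+2U}{R} \right\rceil. \]
Divide by $L$, let $L$ grow, and recall that $R = m^2$.
\end{proof}

\section{Amplification}
\label{sec:Amp}

Fix a set $N \subset \N$ such that membership of $n$ in $N$ is decidable in time polynomial in $n$, and let $m_n = 2^{7^n}$.

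\begin{proposition}
\label{prop:Tower}
There are $n_0 \geq 1$ and simulators $(f_n)_{n \geq n_0}$ such that $f_n$ has parameter $m = m_n$, is sparse if and only if $n \in N$, and simulates $f_{n+1}$.
The rule $f_{n_0}$ can be computed from a decision procedure for $N$ and its time bound.
\end{proposition}

\begin{proof}
For an arbitrary machine $\Theta$, let $f_n^\Theta$ be the simulator with machine $\Theta$, $m = m_n$ and $\ell = 8^{n+1}$, of the sparse type if $n \in N$ and of the dense type otherwise.
A live state of it consists of two coordinates, below $Q = 2m_n^2$ and $U < 8m_n^2$ respectively, and an element of a set $D$ that depends only on $\Theta$.
It can be written with $4 \cdot 7^n + 4 + \lceil \log_2 |D| \rceil$ bits.
Say that $n \geq 1$ is \emph{large for $\Theta$} if this number and $|\langle \Theta \rangle|$ are both at most $8^n$.
For such $n$ the simulator $f_n^\Theta$ is defined, and writing its live states in padded binary over $\{\la,\lb\}$ gives a coding $c_n^\Theta$ of length $8^n$.

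Consider the following task.
The input is a word of length $8^n$ over $\Delta^4$.
Its first track is the padded table of some machine $\Theta$ for which $n$ is large, and its other tracks are $u_{-1},u_0,u_1$.
The required output is
\[ c_n^\Theta \bigl( f_n^\Theta(\bar u_{-1},\bar u_0,\bar u_1) \bigr), \]
where the bars refer to $c_n^\Theta$.
To solve it, one finds $n$ from the length of the input, decides whether $n \in N$, and determines the address and the gate by arithmetic on numbers of $O(7^n)$ bits.
Evaluating the gate takes at most one letter of $\langle \Theta \rangle$ or one application of $\theta$, both of which are read off the first track.
Hence a single machine $\Theta_*$ solves the task, for all $\Theta$ and $n$, in time polynomial in the length $8^n$ of its input.

Now let $f_n = f_n^{\Theta_*}$.
Since $m_n$ is doubly exponential in $n$, there is an $n_0$ such that every $n \geq n_0$ is large for $\Theta_*$, and $\Theta_*$ solves the instances of length $8^{n+1}$ within $m_n$ steps.
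The words $\inp(u)$ in the definition of $f_n$ have length $8^{n+1}$ and carry $\langle \Theta_* \rangle$ on their first track.
On them, $\Theta_*$ evaluates $f_{n+1}^{\Theta_*} = f_{n+1}$.
So $f_n$ simulates $f_{n+1}$.
The machine $\Theta_*$, its time bound, $n_0$ and the table of $f_{n_0}$ are all obtained effectively.
\end{proof}

\section{Unique Ergodicity}
\label{sec:UE}

\begin{theorem}
\label{thm:Main}
For every $N \subset \N$ decidable in polynomial time, there is a one-dimensional cellular automaton of radius one with a quiescent state which is not nilpotent, and which is uniquely ergodic if and only if $N$ is infinite.
It can be computed from a decision procedure for $N$ and its time bound.
In particular, there is a uniquely ergodic cellular automaton that is not nilpotent.
\end{theorem}

\begin{proof}
We show that the rule $f_{n_0}$ of Proposition~\ref{prop:Tower} has these properties.

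First, every $f_n$ has a live state, so it survives $0$ steps.
If $f_{n+1}$ survives $S$ steps, then Lemma~\ref{lem:Lift} gives a trajectory of $f_n$ from time $m_n$ with a live site in row $(S+1)U$, so $f_n$ survives $S+1$ steps.
By induction on $S$, for all $n$ at once, no $f_n$ is nilpotent.

Next, suppose that $N$ is infinite.
For every $n \in N$ with $n \geq n_0$, Propositions~\ref{prop:Loss} and~\ref{prop:Gain} give
\[ \rho(f_{n_0}) \leq \Bigl( \prod_{j=n_0}^{n-1} m_j^5 \Bigr) \rho(f_n) \leq m_n^{5/6} \cdot \frac{672}{m_n}, \]
because $\sum_{j<n} 7^j < 7^n/6$.
Letting $n$ grow, we get $\rho(f_{n_0}) = 0$, and $f_{n_0}$ is uniquely ergodic by Lemma~\ref{lem:UE}.

Finally, suppose that $N$ is finite, and choose $n_1 \geq n_0$ such that $f_n$ is dense for all $n \geq n_1$.
We claim that for every $L \geq 1$, each such $f_n$ has a trajectory whose column $0$ is live in its first $L$ rows.
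This is clear for $L = 1$.
Given such a trajectory of $f_{n+1}$, apply Lemma~\ref{lem:Lift}.
The wires with routes $(0,\pm)$ are vertical, so column $0$ of the resulting trajectory of $f_n$ is live from row $m_n$ to row $LU$.
These are at least $L+1$ rows, which proves the claim.
By compactness, $f_{n_1}$ has a trajectory whose column $0$ is entirely live.
In Lemma~\ref{lem:Lift}, $y(0,S) \neq 0$ implies $x(0,SU+m) \neq 0$, so positive upper density in column $0$ passes from each level to the one below it.
After $n_1 - n_0$ such steps, Lemma~\ref{lem:UE} shows that $f_{n_0}$ is not uniquely ergodic.
\end{proof}

\section{Further Results}
\label{sec:Further}

Two other results of \cite{To15} follow with little extra work.

\begin{corollary}
It is $\Pi^0_2$-hard to decide whether a given cellular automaton is uniquely ergodic.
\end{corollary}

\begin{proof}
Whether a Turing machine, run on the empty input, visits a given state infinitely often is a $\Pi^0_2$-complete problem.
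Apply Theorem~\ref{thm:Main} to the set $N$ of the times of these visits.
\end{proof}

The \emph{limit set} of an automaton consists of the rows of its trajectories that are defined on all of $\Z^2$.
The next property is one of the equivalent forms of asymptotic nilpotency in density given in \cite{To15}.

\begin{proposition}
If $N$ is infinite, then live cells have density zero in every configuration of the limit set of $f_{n_0}$.
\end{proposition}

\begin{proof}
Define $\rho'$ like $\rho$, with the row segments $[-L,L] \times \{t\}$ in place of column segments.
A row meets $(IQ,SU)+E$ for at most two values of $S$, and each time in at most $4Q$ sites.
The proof of Proposition~\ref{prop:Loss} thus gives $\rho'(f) \leq m^5 \rho'(g)$.
A row contains at most $6\ell + 3(\ell+m) \leq 12m$ sites of $E$, and the anchors relevant to it lie in a strip of height $2U \leq 10R$.
In the sparse type, the bound of six anchors per square then gives $\rho'(f) \leq 720/m$.
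As in Theorem~\ref{thm:Main}, we conclude that $\rho'(f_{n_0}) = 0$.
\end{proof}

\section{Conclusions and Future Directions}
\label{sec:Conclu}

We have derived T\"orm\"a's theorem from two estimates on a single simulation step.
The first loses a polynomial factor in the scale, the second gains one, and doubly exponential scales make the gain prevail.
The automaton still contains a Turing machine that reads its own table, and its state set is very large.
It would be interesting to have an example small enough to be written down and run.

\end{document}
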